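\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\eps{\varepsilon}
\def\X{\mathcal X}
\def\G{\mathcal G}
\def\F{\mathcal F}
\def\<{\langle}
\def\>{\rangle}
\def\Imm{\operatorname{Im}}
\def\sgn{\operatorname{sgn}}
\def\nb{\overline\nabla{}^B}

\begin{document}

\title{Stochastic Optimal Control with Delay in the Control:\\
Verification Theorem and Optimal Feedbacks without Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a finite horizon control problem for a linear stochastic equation with
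delay in the control. The delay is any finite measure, the diffusion matrix is
arbitrary, and the running cost may depend on the state. For semiconcave costs we
prove the fundamental identity and a necessary and sufficient Verification
Theorem, with no condition linking control and noise. If the minimizer of the
Hamiltonian is Lipschitz, the closed loop equation has a weak solution for every
datum and a unique strong solution for almost every datum. For running costs
independent of the state we find the exact condition under which ``almost every''
becomes ``every''. It shows that the feedback theorem of Gozzi and Masiero needs
a correction when the noise is degenerate. For general running costs we show that
an optimal control adapted to the noise may fail to exist.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the synthesis of optimal feedbacks for linear stochastic
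equations on which the control acts with a delay.

In the Hilbert space formulation that goes back to Vinter and Kwong \cite{VK},
the control operator $B$ of such an equation points in directions which the noise
does not reach. Hence neither Girsanov's Theorem nor the strong Feller property
can be used on the Hamilton-Jacobi-Bellman (HJB) equation. Gozzi and Masiero
\cite{GM1,GM2,GME} introduced a partial smoothing method to construct solutions
having a derivative $\nabla^B$ along $B$. Their synthesis result
\cite[Theorem 5.7]{GM2}\footnote{We follow the numbering of the arXiv version in
which the running cost does not depend on the state, as required by \cite{GME}.}
assumes a distributed delay, a running cost independent of the state, a range
condition tying the control to the diffusion matrix $\sigma$, a $C^{1,1}$
Hamiltonian with a Lipschitz minimizer, and either a Lipschitz terminal cost or
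an invertible $\sigma$.

The method was extended to pointwise delays in \cite{GM3}, to state dependent
running costs in \cite{GM4}, and to Volterra equations in \cite{BdF}. Each of
these papers uses a controllability hypothesis designed to produce $\nabla^B$.
The viscosity approach of \cite{dF} characterizes the value function $V$ but
gives no derivative. Feedbacks are built in \cite{dFSW} when $V$ is both
semiconcave and semiconvex, while the nonsmooth verification theorems of
\cite{CL,SW} use second order superdifferentials.

We show that $\nabla^BV$ need not exist, and that one can do without it. Let
$\nb V$ be the lexicographically first element of the superdifferential of $V$
along $B$. We take semiconcave costs; under the range conditions of \cite{GM2}
the terminal cost need only be bounded and continuous. For any delay measure and
any $\sigma$ we prove:
\begin{itemize}
\item[(A)] the fundamental identity with $\nb V$ in place of $\nabla^BV$, and the
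resulting necessary and sufficient condition of optimality
(Theorem \ref{th:ver});
\item[(B)] when the minimizer of the Hamiltonian is Lipschitz, weak solvability
of the closed loop equation for every datum, and strong existence and uniqueness
for almost every datum (Theorem \ref{th:main}, our main result);
\item[(C)] when the running cost does not depend on the state, a necessary and
sufficient condition on the dynamics for strong existence and uniqueness at every
datum; if $\sigma$ is onto, the minimizer may even be just measurable
(Theorems \ref{th:suff} and \ref{th:nec});
\item[(D)] when the running cost depends on the state, that $\nabla^BV$ may fail
to exist for a scalar equation with nondegenerate noise, and that ``almost
every'' cannot be dropped from (B) even for existence alone
(Proposition \ref{pr:cos} and Theorem \ref{th:tsi}).
\end{itemize}
The range conditions of \cite{GM2} do not imply the condition in (C), so
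\cite[Theorem 5.7]{GM2} does not hold in its stated generality
(Remark \ref{rm:gap}).

Several tools are borrowed. We use the predicted trajectory as state variable,
following Artstein \cite{Ar} and the lifting of \cite{GM4}. The link between
semiconcavity and almost everywhere uniqueness is classical in deterministic
control, see \cite{CS}. There it rests on uniqueness for the Hamiltonian system,
which we replace with a supermartingale argument. Weak existence uses the
compactness method of \cite{EKNJ}, and the example in (D) is modelled on
Tsirelson's equation \cite{Ts}.

\subsection{The results in two simple cases}\label{ss:simple}

Consider first the scalar equation with pointwise delay
\[
dy(s)=\big[a_0y(s)+b_0u(s)+b_1u(s-d)\big]ds+\sigma dW_s,\qquad u(s)\in[-1,1],
\]
and the cost $\E[\int_0^T(\ell_0(s,y(s))+\ell_1(u(s)))ds+\phi(y(T))]$. If
$\sigma\ne0$ and $\ell_0=0$, we find an optimal feedback for every initial datum,
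every bounded continuous $\phi$ and every lower semicontinuous $\ell_1$. This
includes bang-bang problems. If $\ell_1(u)=u^2/2$ and $\ell_0,\phi$ are bounded
with bounded second derivatives in $y$, then, whatever $\sigma$ is, a control is
optimal exactly when it is the projection of $-\nb V$ on $[-1,1]$. Such a control
always exists on some filtered space. It is unique and adapted to $W$ after
almost every translation $y\mapsto y+\eps g(s)$ in the costs, where $g$ is a
continuous path and $\eps>0$ is as small as we like.

Consider next the double integrator
\begin{equation}\label{eq:double}
dy_1(s)=y_2(s)\,ds,\qquad dy_2(s)=\Big(\int_{-1}^0u(s+\xi)\,d\xi\Big)ds+dW_s,
\qquad s\in[0,1],
\end{equation}
which satisfies the range condition of \cite{GM2}. With zero initial data,
\[
y_2(1)-y_1(1)=\int_0^1\frac{1-s^2}{2}\,u(s)\,ds+\int_0^1s\,dW_s .
\]
Near $s=0$ the control moves this quantity faster than the noise does. For a
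suitable smooth even terminal cost it pays to choose a sign at once, and $V$ has
a corner along $B$. Nevertheless, for almost every initial position there is a
unique optimal control, and it is a feedback.

\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{s:prel} contains the assumptions and the reformulation of the
problem.
\item Section \ref{s:semi} proves the properties of $V$ that replace smoothing.
\item Section \ref{s:ver} proves (A) and (B).
\item Section \ref{s:exc} studies the exceptional data and proves (C) and (D).
\end{itemize}

\section{Preliminaries on the control problem}\label{s:prel}

\subsection{Notation}
A function $f$ on a Hilbert space is \emph{semiconcave} if $f-C|\cdot|^2$ is
concave for some $C$. A bounded semiconcave function is Lipschitz, with a
constant depending only on $C$ and $\|f\|_\infty$. The superdifferential of a
concave function $f$ is $\partial f$. The letter $c$ denotes positive constants
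that may change from line to line.

\subsection{The problem and the assumptions}
For $0\le t<T$, $y_0\in\R^n$ and $u_0\in L^2(-d,0;\R^m)$, the state equation is
\begin{equation}\label{eq:state}
\begin{cases}
dy(s)=a_0y(s)\,ds+\displaystyle\int_{[-d,0]}b(d\xi)\,u(s+\xi)\,ds+\sigma dW_s,
& s\in[t,T],\\
y(t)=y_0,\qquad u(t+\xi)=u_0(\xi),&\xi\in[-d,0).
\end{cases}
\end{equation}

\begin{hypothesis}\label{hp:state}
The matrices $a_0$ and $\sigma$ have sizes $n\times n$ and $n\times k$, and $b$
is a finite Borel measure on $[-d,0]$ with values in the $n\times m$ matrices.
The control set $U\subset\R^m$ is nonempty and compact.
\end{hypothesis}

A \emph{basis} is a filtered space $(\Omega,\G,(\G_s),\P)$ satisfying the usual
conditions, with a $(\G_s)$-Brownian motion $W$ in $\R^k$ such that $W_t=0$. A
\emph{control} is a progressively measurable $U$-valued process on some basis. It
is \emph{strong} if it is progressively measurable for the augmented filtration
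$(\F_s)$ of $W$; these are the controls of \cite{GM2}. Controls that agree
$ds\otimes\P$-a.e.\ are identified. We minimize
\begin{equation}\label{eq:cost}
\E\Big[\int_t^T\big(\ell_0(s,y(s))+\ell_1(u_s)\big)ds+\phi(y(T))\Big].
\end{equation}
Extend $b$ by zero and set
\[
\beta(\tau)=\int_{(-\tau,0]}e^{(\tau+\xi)a_0}\,b(d\xi)\quad(\tau>0),\qquad
\beta(\tau)=0\quad(\tau\le0),\qquad
\mathcal K=\sum_{j=0}^{n-1}\Imm(a_0^j\sigma).
\]
The function $\beta$ is locally bounded and left continuous.

\begin{hypothesis}\label{hp:cost}
\begin{itemize}
\item[]
\item[(i)] $\ell_1:U\to\R$ is Borel and bounded below.
\item[(ii)] $\ell_0:[0,T]\times\R^n\to\R$ is bounded and Borel, and
$\ell_0(s,\cdot)$ is semiconcave uniformly in $s$.
\item[(iii)] $\phi\in C_b(\R^n)$, and either {\rm(a)} $\phi$ is semiconcave, or
{\rm(b)} $\Imm\beta(\tau)\subseteq\mathcal K$ for all $\tau\le T$.
\end{itemize}
We put $E=\R^n$ in case {\rm(a)} and $E=\mathcal K$ in case {\rm(b)}.
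\end{hypothesis}

Hypotheses \ref{hp:state} and \ref{hp:cost} are in force throughout. For
$q\in\R^m$ let
\[
H_{CV}(q;u)=\<q,u\>+\ell_1(u),\qquad H_{min}(q)=\inf_{u\in U}H_{CV}(q;u),\qquad
\Gamma(q)=\operatorname*{arg\,min}_{u\in U}H_{CV}(q;u).
\]
Then $H_{min}$ is concave and Lipschitz, and
$\Gamma(q)\subseteq\partial H_{min}(q)$. The next assumption, which is
\cite[Hypothesis 5.5]{GM2}, is used only where stated.

\begin{hypothesis}\label{hp:lip}
$\Gamma$ has a selection $\gamma$ which is Lipschitz, with constant $L>0$.
\end{hypothesis}

In this case $H_{min}$ is differentiable and
$\Gamma=\partial H_{min}=\{\gamma\}$. Moreover, for all $z\in\R^m$,
\[
H_{CV}(q;u)\ge H_{min}(q+z)-\<z,u\>\ge
H_{min}(q)+\<\gamma(q)-u,z\>-\tfrac L2|z|^2 .
\]
Maximizing in $z$ gives
\begin{equation}\label{eq:gap}
H_{CV}(q;u)-H_{min}(q)\ge\frac1{2L}|u-\gamma(q)|^2 .
\end{equation}

\begin{remark}
The setting of \cite{GM2} is a special case. There $b=b_0\delta_0+b_1(\xi)d\xi$,
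the function $\ell_0$ depends only on time, and each of the range conditions
\cite[(3.6), (3.7)]{GM2} implies (b). Also, $H_{min}$ is assumed Lipschitz there,
which forces $U$ to be bounded because $H_{min}(q)\le\<q,u\>+\ell_1(u)$ for all
$q$.
\end{remark}

\subsection{Reformulation in a space of trajectories}
We speak of the \emph{terminal case} when $\ell_0$ does not depend on $y$. Let
$\lambda$ be the measure on $[0,T]$ equal to $\delta_T$ in the terminal case and
to $dr+\delta_T$ otherwise. Put $\X=L^2(\lambda;\R^n)$ and
$\X_0=L^2(\lambda;E)$. In the terminal case these spaces are simply $\R^n$ and
$E$. Define uniformly bounded operators $B_s:\R^m\to\X_0$ and $G_s:\R^k\to\X_0$
by
\[
(B_sv)(r)=\beta(r-s)v,\qquad (G_sz)(r)=1_{\{r\ge s\}}e^{(r-s)a_0}\sigma z,
\]
and consider, for $x\in\X$, the state
\begin{equation}\label{eq:X}
X_s=x+\int_t^sB_\theta u_\theta\,d\theta+\int_t^sG_\theta\,dW_\theta,
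\qquad s\in[t,T].
\end{equation}
Suppose that, on $[t,T]$, $x$ is the solution of \eqref{eq:state} with no noise
and no control after time $t$. By variation of constants, $X_s$ is the solution
with noise and control switched off at time $s$. In particular $X_T=y$ on
$[t,T]$. We therefore set
\begin{gather*}
F(x)=\int_0^T\ell_0(r,x(r))\,dr+\phi(x(T)),\\
J(t,x;u)=\E\Big[F(X_T)+\int_t^T\ell_1(u_s)ds\Big],\qquad
V(t,x)=\inf_uJ(t,x;u),
\end{gather*}
where the infimum is over all controls on all bases, and $V(T,\cdot)=F$. The
function $F$ is bounded and continuous, and its integral part is Lipschitz and
semiconcave.

We say that $V$ is \emph{$B$-differentiable} at $(t,x)$ if
$v\mapsto V(t,x+B_tv)$ is differentiable at $0$, and we call the gradient
$\nabla^BV(t,x)$. This agrees with \cite{GM2}. Indeed, in the notation used
there, a state $Y$ at time $t$ corresponds to $x(r)=(e^{(r-t)A}Y)_0$, and
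$(e^{\tau A}Bv)_0=\beta(\tau)v$. Moreover $J$ differs from \eqref{eq:cost} by
$\int_0^t\ell_0(r,x(r))dr$, which depends neither on $u$ nor on the shift $B_tv$.

Finally, let $Kh=\int_0^TB_sh_s\,ds$. The path
$z(r)=\int_0^r\beta(r-s)h_s\,ds$ solves $z'=a_0z+\int b(d\xi)h(\cdot+\xi)$, so
$h\mapsto z$ is bounded from $L^2(0,T;\R^m)$ to $H^1(0,T;E)$. Hence
$K:L^2(0,T;\R^m)\to\X_0$ is compact.

\section{Dynamic programming and semiconcavity}\label{s:semi}

We shall use a standard fact on Riemann sums. Let $f$ be a measurable process on
a compact interval $I$, with values in a separable Hilbert space, integrable on
$I\times\Omega$ and bounded at the endpoints of $I$. Then there are deterministic
partitions, with mesh tending to $0$, along which the left point and the right
point step approximations converge to $f$ in $L^1(I\times\Omega)$. (Average over
the shifts of a uniform grid and use the continuity of translations in $L^1$.) We
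call them \emph{good partitions} for $f$.

The next lemma is of classical type. We prove it because we need it on arbitrary
bases.

\begin{lemma}\label{lm:dpp}
\begin{itemize}
\item[]
\item[(i)] $V(t,x)$ is also the infimum over strong controls.
\item[(ii)] $V$ is bounded and continuous on $[0,T]\times\X$.
\item[(iii)] Given a basis, a $\G_t$-measurable initial state $X_t$ and $\eps>0$,
there is a control such that
$\E[F(X_T)+\int_t^T\ell_1(u_s)ds\,|\,\G_t]\le V(t,X_t)+\eps$.
\item[(iv)] For any such initial state and any control of finite cost,
$V(s,X_s)+\int_t^s\ell_1(u_r)dr$ is a continuous submartingale. It is a
martingale if $X_t=x$ and $u$ is optimal.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\bar u\in U$.

(i) Let $u$ have finite cost, and set $u_t=\bar u$. Good partitions for
$(u,\ell_1(u))$ reduce the claim to step controls, with $\G_{s_i}$-measurable
values $u_i$ on $[s_i,s_{i+1})$. The increments of $W$ after $s_i$ are
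independent of $\G_{s_i}$. So the joint law of $W$ and the $u_i$ can be realized
with $u_i=f_i(W_{\cdot\wedge s_i},\eta_0,\dots,\eta_i)$, where the $f_i$ are
Borel and the $\eta_i$ are uniform variables, independent of each other and of
$W$. By Fubini's Theorem the cost is an average of costs of strong controls.

(ii) Boundedness follows by using $\bar u$. For $t\le t'$, a control on $[t,T]$
can be restricted to $[t',T]$, and a strong control on $[t',T]$ can be extended
by $\bar u$. Both operations increase $\int\ell_1$ by at most $c(t'-t)$. Let
$(t,x)$ and $(t',x')$ converge to the same point. The difference of the two final
states tends to $0$ in probability, uniformly in the control, and their laws form
a tight family since $K$ is compact. As $F$ is bounded and continuous, the claim
follows.

(iii) By (i), (ii) and the continuity of $J(t,\cdot\,;u)$, the space $\X$ is
covered by countably many open sets, on each of which one strong control is
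$\eps$-optimal. Use the control of the first set that contains $X_t$.

(iv) The law of a control $(u,W)$ is characterized by two properties: $u$ is
$U$-valued, and $W$ is a Brownian motion in the filtration of
$(W,\int^\cdot u)$. These amount to countably many conditions, and they pass to
the regular conditional law of $(u,W-W_s)|_{[s,T]}$ given $\G_s$. Hence
$\E[F(X_T)+\int_s^T\ell_1(u_r)dr\,|\,\G_s]\ge V(s,X_s)$. Apply this to the
control which follows $u$ up to $s'>s$ and is then given by (iii), and let
$\eps\to0$. This gives the submartingale property. For an optimal control the
initial and final expectations agree.
\end{proof}

\begin{proposition}\label{pr:semi}
For every $T'<T$ there is $C>0$ such that $h\mapsto V(t,x+h)-C|h|^2$ is concave
on $\X_0$, for all $t\le T'$ and $x\in\X$.
\end{proposition}

\begin{proof}
In case (a), $F$ is semiconcave, and the property passes to expectations and
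infima. Consider case (b). We may assume $\ell_1\ge0$.

\textbf{Step 1: a bound on the cost of the control.}
Fix $\bar u\in U$ and let $M=2\|F\|_\infty+T\ell_1(\bar u)$. For a strong control
of finite cost, $R_s=\E[\int_s^T\ell_1(u_r)dr\,|\,\F_s]$ is continuous. Switching
to $\bar u$ at the first time when $R_s\ge M$ does not increase $J$. The new
control has $R_s\le2M$, whence
\[
\E\Big(\int_t^T\ell_1(u_s)ds\Big)^2=2\,\E\int_t^T\ell_1(u_s)R_s\,ds\le8M^2 .
\]
It is enough to use such controls. For them
$\Xi=F(X_T)+\int_t^T\ell_1(u_s)ds$ is uniformly bounded in $L^2(\Omega)$.

\textbf{Step 2: shifting the noise.}
Let $h\in\X_0$, $|h|\le1$. Since $h(T)\in\mathcal K$, there is a deterministic
$\vartheta$, supported in $[T',T]$, with $\|\vartheta\|_{L^2}\le c|h|$ and
$\int e^{(T-s)a_0}\sigma\vartheta_s\,ds=h(T)$. Put
\[
\tilde h=h-\int G_s\vartheta_s\,ds,\qquad
F_\pm=F(X_T\pm\tilde h)-F(X_T),\qquad
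\mathcal E_\pm=\exp\Big(\pm\int\<\vartheta_s,dW_s\>
-\tfrac12\|\vartheta\|_{L^2}^2\Big).
\]
Write $u=\mathbf u(W)$ and use the control $\mathbf u(W\pm\int^\cdot\vartheta)$
at $x\pm h$. The Cameron-Martin formula gives
$V(t,x\pm h)\le\E[\mathcal E_\pm(\Xi+F_\pm)]$. Hence
\[
V(t,x+h)+V(t,x-h)-2J(t,x;u)\le
\E[(\mathcal E_++\mathcal E_--2)\Xi]
+\sum_\pm\E[(\mathcal E_\pm-1)F_\pm]+\E[F_++F_-].
\]
As $\tilde h(T)=0$, only $\ell_0$ enters $F_\pm$. So $|F_\pm|\le c|h|$ and
$F_++F_-\le c|h|^2$. With $a=\|\vartheta\|^2_{L^2}$ we have
$\E(\mathcal E_\pm-1)^2=e^a-1$ and
$\E(\mathcal E_++\mathcal E_--2)^2=4(\cosh a-1)$. The right hand side is thus at
most $2C|h|^2$. Take the infimum over $u$ and use the continuity of $V$.
\end{proof}

For $s\le T'$ let $D^+V(s,x)$ be the superdifferential along $\X_0$, that is, the
set of $p\in\X_0$ with
\begin{equation}\label{eq:super}
V(s,x+h)\le V(s,x)+\<p,h\>+C|h|^2\qquad\text{for all }h\in\X_0 .
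\end{equation}
It is nonempty and convex, and it does not depend on the choice of $C$ in
Proposition \ref{pr:semi}. Since $V$ is bounded, all these sets lie in one ball,
which is compact and metrizable in the weak topology. Since $V$ is continuous,
\begin{equation}\label{eq:closed}
(s_j,x_j)\to(s,x),\quad p_j\in D^+V(s_j,x_j),\quad p_j\rightharpoonup p
\quad\Longrightarrow\quad p\in D^+V(s,x).
\end{equation}
So the Measurable Maximum Theorem \cite[Theorem 18.19]{AB} applies: a function
which is Borel in the parameters and weakly continuous in $p$ has a Borel maximum
and a Borel maximizer over $D^+V(s,x)$.

\begin{definition}
For $s<T$, $\nb V(s,x)$ is the lexicographic minimum of the compact convex set
$B_s^*D^+V(s,x)\subset\R^m$.
\end{definition}

The function $\nb V$ is Borel, and its value is an extreme point of
$B_s^*D^+V(s,x)$. By the chain rule for concave functions, this set is the
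superdifferential of $v\mapsto V(s,x+B_sv)$ at $0$. Hence $\nb V=\nabla^BV$
wherever the latter exists.

\section{Verification Theorem and synthesis of feedbacks}\label{s:ver}

\subsection{The fundamental identity}

\begin{proposition}\label{pr:fund}
Let $w$ be a bounded progressively measurable process in $\R^m$, and let $X$ be
given by \eqref{eq:X} with $w$ in place of $u$. Then, for $t<T'<T$,
\begin{equation}\label{eq:dynkin}
\E V(T',X_{T'})-V(t,x)=\E\int_t^{T'}
\Big[\<\nb V(s,X_s),w_s\>-H_{min}(\nb V(s,X_s))\Big]ds .
\end{equation}
\end{proposition}

\begin{proof}
Call $I$ the left hand side, and set
\[
\Theta_s(p)=\<B_s^*p,w_s\>-H_{min}(B_s^*p),\qquad
\Lambda_s(z)=\max_{p\in D^+V(s,z)}\Theta_s(p).
\]
The function $\Theta_s$ is weakly continuous because $B_s^*$ has finite rank. We
first show that $I=\E\int_t^{T'}\Lambda_s(X_s)ds$, and then locate the maximum.

\textbf{Step 1: lower bound.}
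Let $p_s\in D^+V(s,X_s)$ be a progressively measurable maximizer. Given $\eps>0$,
choose a control $v$ with finitely many values such that
$H_{CV}(B_s^*p_s;v_s)\le H_{min}(B_s^*p_s)+\eps$. Let $[r,r']$ be an interval of
a partition of $[t,T']$. The state driven by $v$ from $(r,X_r)$ equals
$X_{r'}+\int_r^{r'}B_s(v_s-w_s)ds$ at time $r'$. By Lemma \ref{lm:dpp}(iv) and
\eqref{eq:super},
\[
\E[V(r',X_{r'})-V(r,X_r)]\ge
\E\int_r^{r'}\big[\<B_s^*p_{r'},w_s-v_s\>-\ell_1(v_s)\big]ds-c(r'-r)^2 .
\]
Sum over the intervals and pass to the limit along good partitions for $p$. We
get $I\ge\E\int_t^{T'}\Lambda_s(X_s)ds-\eps T$.

\textbf{Step 2: upper bound.}
On $[r,r']$ let now $v$ be given by Lemma \ref{lm:dpp}(iii) at $(r,X_r)$, with
$\eps=(r'-r)^2$, and let $\tilde X$ be its state. By Lemma \ref{lm:dpp}(iv),
\[
\E\Big[V(r',\tilde X_{r'})+\int_r^{r'}\ell_1(v_s)ds\Big]
\le\E V(r,X_r)+(r'-r)^2 .
\]
Choose $\tilde p\in D^+V(r',\tilde X_{r'})$ measurably. Then \eqref{eq:super}
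gives
\begin{align*}
\E[V(r',X_{r'})-V(r,X_r)]&\le
\E\int_r^{r'}\big[\<B_s^*\tilde p,w_s-v_s\>-\ell_1(v_s)\big]ds+c(r'-r)^2\\
&\le\E\int_r^{r'}\Theta_s(\tilde p)\,ds+c(r'-r)^2 .
\end{align*}
Let the mesh tend to $0$. For fixed $(s,\omega)$, the points $(r',\tilde X_{r'})$
of the intervals containing $s$ tend to $(s,X_s)$, since
$|\tilde X_{r'}-X_{r'}|\le c(r'-r)$. By \eqref{eq:closed},
$\limsup\Theta_s(\tilde p)\le\Lambda_s(X_s)$. The integrands are bounded, so
Fatou's Lemma yields $I\le\E\int_t^{T'}\Lambda_s(X_s)ds$.

\textbf{Step 3: all extreme points are maximizers.}
Fix $h\in\X_0$. Apply Steps 1 and 2 to the initial state $x+h/j$, with the same
$w$. By the continuity of $V$,
\[
\E\int_t^{T'}\Lambda_s(X_s+h/j)\,ds\longrightarrow
\E\int_t^{T'}\Lambda_s(X_s)\,ds .
\]
By \eqref{eq:closed}, $\limsup_j\Lambda_s(X_s+h/j)\le\Lambda_s(X_s)$, and by
Fatou's Lemma equality holds for a.e.\ $(s,\omega)$. At such a point, a
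subsequence of maximizers $p_j\in D^+V(s,X_s+h/j)$ converges weakly to an element
$p$ of the set $\mathcal M$ of maximizers of $\Theta_s$ on $D^+V(s,X_s)$. For any
$p'\in D^+V(s,X_s)$, using \eqref{eq:super} twice gives
$\<p_j-p',h\>\le2C|h|^2/j$. So $p$ minimizes $\<\cdot,h\>$ on $D^+V(s,X_s)$.

Let $h$ run through a countable dense set. For a.e.\ $(s,\omega)$, the weakly
compact sets $\mathcal M$ and $D^+V(s,X_s)$ then have the same support function.
Hence $B_s^*D^+V(s,X_s)$ is the convex hull of the compact set
$B_s^*\mathcal M$, which must contain its extreme points. In particular
$\nb V(s,X_s)\in B_s^*\mathcal M$, and \eqref{eq:dynkin} follows.
\end{proof}

With $w=0$, \eqref{eq:dynkin} is the mild form of the HJB equation on $[t,T']$.
With $w=u$ it gives the Verification Theorem.

\begin{theorem}\label{th:ver}
Let Hypotheses \ref{hp:state} and \ref{hp:cost} hold. For every $(t,x)$ and every
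control $u$,
\begin{equation}\label{eq:fund}
J(t,x;u)=V(t,x)+\E\int_t^T
\Big[H_{CV}(\nb V(s,X_s);u_s)-H_{min}(\nb V(s,X_s))\Big]ds .
\end{equation}
Hence $u$ is optimal if and only if $u_s\in\Gamma(\nb V(s,X_s))$ for a.e.\
$(s,\omega)$.
\end{theorem}

\begin{proof}
Add $\E\int_t^{T'}\ell_1(u_s)ds$ to both sides of \eqref{eq:dynkin} and let
$T'\uparrow T$, using Lemma \ref{lm:dpp}(ii) and monotone convergence. The
integrand in \eqref{eq:fund} is nonnegative.
\end{proof}

\subsection{Weak solutions of the closed loop equation}

\begin{proposition}\label{pr:weak}
Assume $\Gamma=\partial H_{min}$. This holds under Hypothesis \ref{hp:lip}, and
also when $U$ is convex and $\ell_1$ is convex and lower semicontinuous. Then an
optimal control exists at every $(t,x)$. More precisely, along a subsequence of
any minimizing sequence, $X_T$ converges in law to the final state of an optimal
control.
\end{proposition}

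\begin{proof}
Let $\hat\ell(w)=\sup_q[H_{min}(q)-\<q,w\>]$. This function is convex, lower
semicontinuous and bounded below, and $\hat\ell\le\ell_1$ on $U$. The functions
in $L^2(t,T;\R^m)$ with values in the convex hull of $U$ form a compact
metrizable set for the weak topology. So a subsequence of a minimizing sequence
$(u^j,W^j)$ converges in law to a pair $(w,W)$. The independence of the
increments of $W$ from the past of $(W,\int^\cdot w)$ passes to the limit, so
these processes generate a basis.

The final state is a continuous function of $(w,W)$, by the compactness of $K$
and an integration by parts in the stochastic integral. Also $\int\hat\ell(w)$ is
weakly lower semicontinuous. Therefore
$\E[F(X_T)+\int_t^T\hat\ell(w_s)ds]\le V(t,x)$. Put $q_s=\nb V(s,X_s)$. Arguing
from \eqref{eq:dynkin} as in the last proof, we get
\[
\E\int_t^T\big[\<q_s,w_s\>+\hat\ell(w_s)-H_{min}(q_s)\big]ds\le0 .
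\]
The integrand is nonnegative, and it vanishes only if
$w_s\in\partial H_{min}(q_s)=\Gamma(q_s)$. Thus $w$ is a control, and it is
optimal by Theorem \ref{th:ver}.
\end{proof}

\subsection{Strong solutions of the closed loop equation}

In this subsection Hypothesis \ref{hp:lip} holds. By Theorem \ref{th:ver}, the
optimal states are exactly the solutions of the closed loop equation
\begin{equation}\label{eq:cle}
dX_s=B_s\gamma(\nb V(s,X_s))\,ds+G_s\,dW_s,\qquad X_t=x .
\end{equation}

\begin{definition}
The problem is \emph{well posed} at $(t,x)$ if, on every basis, \eqref{eq:cle}
has exactly one solution, and this solution is adapted to $(\F_s)$. Then
$u_s=\gamma(\nb V(s,X_s))$ is a strong control and is the only optimal control.
\end{definition}

To give a meaning to ``almost every datum'' we fix a centered Gaussian measure
$\mu$ on $\X_0$, with Cameron-Martin space $(\mathcal R,\|\cdot\|)$. In the
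terminal case $\mu$ is the standard Gaussian measure on $\mathcal R=E$.
Otherwise it is the law of
\[
g(r)=\sum_{i\ge0}(1+i)^{-3/4}\zeta_i\cos(i\pi r/T),\qquad r\in[0,T],
\]
where the $\zeta_i$ are independent standard Gaussian vectors in $E$. This
process has a continuous version, since $\E|g(r)-g(r')|^2\le c|r-r'|^{1/2}$. In
terms of cosine coefficients, $\|z\|^2=\sum(1+i)^{3/2}|z_i|^2$, while the norm of
$H^1$ corresponds to the weights $(1+i)^2$. In both cases, therefore,
\begin{equation}\label{eq:compact}
K:L^2(0,T;\R^m)\to\mathcal R\quad\text{is compact.}
\end{equation}
For fixed $t<T$, we call $x$ \emph{regular} if $\liminf_{j\to\infty}Q_j(x)<\infty$,
where
\[
Q_j(x)=j^2\Big[V(t,x)-\int V(t,x+g/j)\,\mu(dg)\Big].
\]

\begin{lemma}\label{lm:reg}
The regular points form a Borel set. For every $x\in\X$ and $\eps>0$, the point
$x+\eps g$ is regular for $\mu$-a.e.\ $g$.
\end{lemma}

\begin{proof}
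The $Q_j$ are continuous, and $Q_j\ge-C\int|g|^2d\mu$ by \eqref{eq:super}. Since
$\mu$ is Gaussian and $V(t,\cdot)$ is Lipschitz along $\X_0$,
\[
\int Q_j(x+\eps g)\,\mu(dg)=j^2\int\Big[V(t,x+\eps g)
-V\big(t,x+\sqrt{\eps^2+j^{-2}}\,g\big)\Big]\mu(dg)\le\frac c\eps .
\]
Fatou's Lemma concludes the proof.
\end{proof}

The following is the key step. It shows that a second order bound at the initial
point prevents optimal controls from separating at any later time.

\begin{proposition}\label{pr:uniq}
If $x$ is regular, any two optimal controls at $(t,x)$ on the same basis
coincide.
\end{proposition}

\begin{proof}
Let $u,u'$ be optimal, with states $X,X'$. Put $h=u'-u$ and
$\Delta_s=X'_s-X_s=K(h1_{[t,s]})$. Fix $T'\in(t,T)$ and define, for $s\le T'$ and
$z\in\X_0$,
\[
S_s(z)=2V(s,X_s)-V(s,X_s+z)-V(s,X_s-z)+2C|z|^2 .
\]
By Proposition \ref{pr:semi}, $S_s$ is convex. It is also even and vanishes at
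$0$, so it is nonnegative and nondecreasing along rays. The processes $X\pm z$
are the states driven by $u$ from $x\pm z$. Hence, by Lemma \ref{lm:dpp}(iv),
$S_\cdot(z)$ is a bounded continuous supermartingale for each fixed $z$.

\textbf{Step 1: lower bound.}
We show that, for every stopping time $\tau$ with values in $[t,T']$,
\begin{equation}\label{eq:low}
\E S_\tau(\Delta_\tau)\ge\frac1{2L}\,\E\int_t^\tau|h_s|^2ds .
\end{equation}
Choose a $\G_\tau$-measurable $p\in D^+V(\tau,X_\tau)$ and put
$q_s=B_s^*\E[p\,|\,\G_s]$. Let $v$ be a control of finite cost, with state $X^v$
starting from $x$. Optional stopping in Lemma \ref{lm:dpp}(iv) gives
\begin{equation}\label{eq:pmp}
\E\big[V(\tau,X_\tau)-V(\tau,X^v_\tau)+\<p,X^v_\tau-X_\tau\>\big]\le
\E\int_t^\tau\big[H_{CV}(q_s;v_s)-H_{CV}(q_s;u_s)\big]ds,
\end{equation}
with equality if $v$ is optimal. By \eqref{eq:super}, the left hand side is at
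least $-C\,\E|X^v_\tau-X_\tau|^2$. Divide $[t,T']$ into $N$ equal intervals, and
take $v=\gamma(q)$ on one of them and $v=u$ elsewhere. Summing the $N$ resulting
inequalities, we get
\[
\E\int_t^\tau\big[H_{CV}(q_s;u_s)-H_{min}(q_s)\big]ds\le c/N .
\]
So $u_s=\gamma(q_s)$ a.e.\ on $\{s<\tau\}$. Next, \eqref{eq:super} with the
increment $-\Delta_\tau$ gives
\[
S_\tau(\Delta_\tau)\ge V(\tau,X_\tau)-V(\tau,X'_\tau)+\<p,\Delta_\tau\>.
\]
Now \eqref{eq:low} follows from the equality in \eqref{eq:pmp} for $v=u'$ and
from \eqref{eq:gap}.

\textbf{Step 2: upper bound.}
Let $\|z\|=1$, and let $\hat z(g)$ be the standard normal variable associated
with $z$. The conditional expectation of $g$ given $\hat z(g)$ is $\hat z(g)z$,
so $\int\sgn(\hat z(g))\,g\,\mu(dg)=\sqrt{2/\pi}\,z$. Since $\sqrt{2/\pi}>1/2$,
Jensen's inequality and the properties of $S_s$ give, for every $(s,\omega)$,
\[
S_s(z)\le\int S_s(g/j)\,\mu(dg)\qquad\text{whenever }\|z\|\le\frac1{2j}.
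\]
The process $\Delta$ is adapted and continuous in $\mathcal R$. Let
$\tau_j=\inf\{s\ge t:\|\Delta_s\|\ge1/(2j)\}\wedge T'$. By \eqref{eq:low} and the
supermartingale property,
\begin{equation}\label{eq:up}
\frac{j^2}{2L}\,\E\int_t^{\tau_j}|h_s|^2ds
\le j^2\int\E S_{\tau_j}(g/j)\,\mu(dg)
\le j^2\int S_t(g/j)\,\mu(dg)=2Q_j(x)+2C\int|g|^2d\mu .
\end{equation}

\textbf{Step 3: the controls cannot separate.}
Since $x$ is regular, \eqref{eq:up} and Fatou's Lemma show that, for almost every
$\omega$, the functions $h^j=j\,h\,1_{[t,\tau_j]}$ are bounded in $L^2$ along a
subsequence. Fix such an $\omega$ and such a subsequence. The times $\tau_j$
decrease to a limit $\tau_\infty$, and boundedness forces $h=0$ a.e.\ on
$[t,\tau_\infty]$. Thus $h^j$ is supported in the shrinking interval
$[\tau_\infty,\tau_j]$, and so $h^j\rightharpoonup0$. By \eqref{eq:compact},
\[
j\|\Delta_{\tau_j}\|=\|Kh^j\|\longrightarrow0 .
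\]
The left hand side equals $1/2$ if $\tau_j<T'$. Hence $\tau_\infty=T'$, and $h=0$
a.e.\ on $[t,T']$. Finally let $T'\uparrow T$.
\end{proof}

\begin{theorem}\label{th:main}
Let Hypotheses \ref{hp:state}, \ref{hp:cost} and \ref{hp:lip} hold, and let
$t<T$. For every $x$, equation \eqref{eq:cle} has a solution on some basis, and
all its solutions are optimal. The problem is well posed at every regular $x$. In
particular:
\begin{itemize}
\item[(i)] in the terminal case, it is well posed for every history $u_0$ and
Lebesgue almost every $y_0\in\R^n$;
\item[(ii)] otherwise, for every $(y_0,u_0)$ and $\eps>0$, the problem with costs
$\ell_0(s,y+\eps g(s))$ and $\phi(y+\eps g(T))$ is well posed for $\mu$-almost
every continuous path $g$.
\end{itemize}
\end{theorem}

\begin{proof}
The first claim follows from Proposition \ref{pr:weak} and Theorem \ref{th:ver}.
For regular $x$ we use the coupling of Yamada and Watanabe \cite{YW}. Take two
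copies $u,u'$ of an optimal control which are conditionally independent given
$W$. The conditional law of $u|_{[t,s]}$ given $W$ depends only on $W|_{[t,s]}$.
So $W$ is a Brownian motion in the filtration of
$(W,\int^\cdot u,\int^\cdot u')$, and Proposition \ref{pr:uniq} gives $u=u'$. The
conditional laws are then Dirac masses, and $u$ is strong. It can be realized on
every basis, where it is unique by Proposition \ref{pr:uniq}.

In the terminal case, by Lemma \ref{lm:reg}, the Borel set of irregular points
meets each translate of $E$ in a null set. By Fubini's Theorem it is null in
$\R^n$. Since $x-e^{(T-t)a_0}y_0$ depends only on $u_0$, this proves (i). The
problem in (ii) is the problem at $x+\eps g$, so Lemma \ref{lm:reg} applies
again.
\end{proof}

\begin{remark}
A point $x$ is regular as soon as $V(t,x+h)\ge V(t,x)+\<p,h\>-c|h|^2$ on $\X_0$
for some $p$ and $c$. So all points are regular when $V(t,\cdot)$ is semiconvex,
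which is the situation of \cite{dFSW}.
\end{remark}

\section{The exceptional initial data}\label{s:exc}

\subsection{Running costs independent of the state}

Here $\X=\R^n$, $B_s=\beta(T-s)$ and $G_s=e^{(T-s)a_0}\sigma$. The next two
theorems show that there are no exceptional data, for all choices of the costs
and of $U$, if and only if
\begin{equation}\label{eq:S}
\Imm\beta(\tau)\subseteq\Imm(e^{\tau a_0}\sigma)\qquad\text{for all }\tau\in(0,T].
\end{equation}
Condition \eqref{eq:S} implies (b) in Hypothesis \ref{hp:cost}. The proof of its
sufficiency adapts the smoothing argument of \cite{GM1,GM2}.

\begin{theorem}\label{th:suff}
In the terminal case, let \eqref{eq:S} hold and let $\phi\in C_b(\R^n)$.
\begin{itemize}
\item[(i)] $V$ is $B$-differentiable on $[0,T)\times\R^n$, with
$|\nabla^BV(s,x)|\le c(T-s)^{-1/2}$, and it satisfies the mild HJB equation
\eqref{eq:mild} for every $T'\le T$.
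\item[(ii)] Under Hypothesis \ref{hp:lip} the problem is well posed at every
$(t,x)$.
\item[(iii)] If $\sigma$ is onto and $\gamma$ is any Borel selection of $\Gamma$,
then \eqref{eq:cle} has a unique strong solution at every $(t,x)$, and it is
optimal. If $\Gamma$ is single valued, there is no other optimal control.
\end{itemize}
\end{theorem}

\begin{proof}
Take $E=\mathcal K$ and put $N_{s,r}=\int_s^rG_\theta dW_\theta$. For $s<T'<T$,
\eqref{eq:dynkin} with $w=0$ reads
\begin{equation}\label{eq:mild}
V(s,x)=\E V(T',x+N_{s,T'})
+\int_s^{T'}\E H_{min}\big(\nb V(r,x+N_{s,r})\big)\,dr .
\end{equation}
By \eqref{eq:S}, $B_s=G_s\vartheta_s$ with $\vartheta$ bounded. Hence, for
$\zeta\in\R^n$ and $s<r\le T$,
\[
|B_s^*\zeta|^2\le c|G_s^*\zeta|^2
\le\frac c{r-s}\int_s^r|G_\theta^*\zeta|^2d\theta
=\frac c{r-s}\,\E\<\zeta,N_{s,r}\>^2 .
\]
To see the second inequality, note that by the Cayley-Hamilton Theorem the
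components of $f(\theta)=G^*_{s+\theta(r-s)}\zeta$ solve a monic linear
differential equation of order $n$, with constant coefficients in a fixed bounded
set. By compactness, $|f(0)|^2\le c\int_0^1|f|^2$.

The Cameron-Martin formula now shows that, for bounded Borel $\psi$, the function
$v\mapsto\E\psi(x+B_sv+N_{s,r})$ is smooth, with gradient at most
$c(r-s)^{-1/2}\|\psi\|_\infty$. So \eqref{eq:mild} can be differentiated along
$B_s$. The derivative is continuous in $x$ by \eqref{eq:closed}, and its supremum
$m(s)$ over $x$ is bounded on $[0,T']$ and satisfies
\[
m(s)\le c(T'-s)^{-1/2}+c\int_s^{T'}(r-s)^{-1/2}m(r)\,dr,
\]
with $c$ independent of $T'$. The singular Gronwall Lemma gives
$m(s)\le c(T'-s)^{-1/2}$. Letting $T'\uparrow T$ proves (i).

For $h\in E$, apply the same argument to $V(s,x+h)-V(s,x)$. Since $V(T',\cdot)$
is Lipschitz along $E$,
\[
|\nabla^BV(s,x+h)-\nabla^BV(s,x)|\le c_{T'}(T'-s)^{-1/2}|h| .
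\]
Under Hypothesis \ref{hp:lip}, the drift of \eqref{eq:cle} is therefore bounded,
and Lipschitz on $x+E$ locally uniformly in $s<T$. This proves (ii).

For (iii) we use Veretennikov's Theorem \cite{Ve}: an equation in $\R^n$ with a
bounded Borel drift, and a smooth invertible diffusion matrix depending only on
$s\in[t,T]$, has a pathwise unique strong solution. It applies because
$\sigma W=(\sigma\sigma^*)^{1/2}\tilde W$ for a Brownian motion $\tilde W$ in
$\R^n$. The rest follows from Theorem \ref{th:ver}.
\end{proof}

\begin{theorem}\label{th:nec}
Suppose that the inclusion in \eqref{eq:S} fails at $\tau=T-t$. Let $\ell_0=0$
and $\ell_1(u)=|u|^2/2$. There are a ball $U$ and $\phi\in C_b^\infty(\R^n)$ such
that $V$ is not $B$-differentiable at $(t,0)$, and there are two optimal controls
$(u,W)$ at $(t,0)$ with different laws.
\end{theorem}

\begin{proof}
\textbf{Step 1: the data.}
Choose $\zeta$ with $G_t^*\zeta=0$ and $B_t^*\zeta\neq0$. For $A>0$ and
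$s\in[t,T]$ set
\[
\alpha(s)=B_s^*\zeta,\qquad\kappa(s)=|G_s^*\zeta|^2,\qquad a(s)=Ae^{s-t},\qquad
\nu(s)=\frac2\pi\int_t^s|\alpha(r)|^2a(r)\,dr .
\]
We have $\kappa(s)\le c(s-t)^2$. Since $\alpha$ is right continuous,
$\nu(s)\ge c'A(s-t)$ for some $c'>0$. Fix $A$ so large that $\kappa\le\nu^2$. Let
$U$ be the centered ball of radius $a(T)\sup|\alpha|$, and let
\[
\phi(y)=\varphi(\<\zeta,y\>),\qquad\varphi(z)=a(T)\nu(T)\cos(z/\nu(T)).
\]
Then $V(s,x)=\mathsf v(s,\<\zeta,x\>)$, where $\mathsf v$ is the value function
for $dZ=\<\alpha,u\>ds+\<G_s^*\zeta,dW\>$ with terminal cost $\varphi$. It is
even in $z$, and $\mathsf v(s,z)-Cz^2$ is concave for
$C=\|\varphi''\|_\infty/2$.

\textbf{Step 2: a barrier.}
Fix $s_0\in(t,T)$. Replace $\alpha$ by smooth functions $\alpha_\eps\to\alpha$ in
$L^2$, with $|\alpha_\eps|\le\sup|\alpha|$, and add to $Z$ an independent
Brownian motion multiplied by $\sqrt\eps$. Since $\varphi$ is Lipschitz, the new
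value functions $\mathsf v^\eps$ converge uniformly to $\mathsf v$. The uniformly
parabolic equation
\[
\mathsf v^\eps_s+\tfrac12(\kappa+\eps)\mathsf v^\eps_{zz}
-\tfrac12|\alpha_\eps|^2(\mathsf v^\eps_z)^2=0,\qquad
\mathsf v^\eps(T,\cdot)=\varphi,
\]
has a smooth, even, periodic solution, whose $z$-derivative is bounded by $a(T)$
by the maximum principle. The constraint $u\in U$ is thus inactive, and by
It\^o's formula this solution is indeed the value function. Now
$w=-\mathsf v^\eps_z$ solves
\[
\mathcal Nw:=w_s+\tfrac12(\kappa+\eps)w_{zz}+|\alpha_\eps|^2ww_z=0 .
\]
It vanishes at $z=0$ and $z=\pi\nu(T)$, and so it is nonnegative in between.

Let $\nu_\eps(s)=\nu(T)-\frac2\pi\int_s^T|\alpha_\eps|^2a\,dr$. Then
$\nu_\eps\to\nu$ uniformly, so for small $\eps$ we have $\nu_\eps>0$ and
$\kappa+\eps\le2\nu_\eps^2$ on $[s_0,T]$. Put $\underline w=a(s)\sin\theta$ with
$\theta=z/\nu_\eps(s)$. For $0\le\theta\le\pi$,
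\[
\mathcal N\underline w=a\Big(1-\frac{\kappa+\eps}{2\nu_\eps^2}\Big)\sin\theta
+\frac{|\alpha_\eps|^2a^2}{\nu_\eps}\cos\theta\,
\Big(\sin\theta-\frac{2\theta}\pi\Big)\ge0,
\]
because $\cos\theta$ and $\sin\theta-2\theta/\pi$ have the same sign. Also
$\underline w=w$ at $s=T$, and $\underline w=0\le w$ at $\theta=0$ and
$\theta=\pi$. By comparison, $w\ge\underline w$ for $0\le\theta\le\pi$ and
$s_0\le s\le T$. Integrating in $z$ and letting $\eps\to0$, we get
\[
\mathsf v(s_0,\pi\nu(s_0))-\mathsf v(s_0,0)\le-2A\nu(s_0).
\]
By concavity, $\mathsf v(s_0,z)-\mathsf v(s_0,0)\le-\frac{2A}\pi z+Cz^2$ for
$z\ge\pi\nu(s_0)$. Let $s_0\downarrow t$ and use evenness:
\begin{equation}\label{eq:kink}
\mathsf v(t,z)\le\mathsf v(t,0)-\frac{2A}\pi|z|+Cz^2,\qquad z\in\R .
\end{equation}
As $B_t^*\zeta\ne0$, $V$ is not $B$-differentiable at $(t,0)$.

\textbf{Step 3: two optimal controls.}
Let $u^j$ be optimal at $z=1/j$, and let $Z^j$ be the state it produces from $0$.
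Then $(u^j)$ is minimizing at $0$, and Taylor's formula gives
\[
\mathsf v(t,0)\le\mathsf v(t,1/j)-j^{-1}\E\varphi'(Z^j_T)+Cj^{-2}.
\]
By \eqref{eq:kink} and Proposition \ref{pr:weak}, some optimal control $(u,W)$ at
$0$ has $\E\varphi'(Z_T)\le-2A/\pi$. The control $(-u,-W)$ is optimal too, and it
gives the opposite sign.
\end{proof}

\begin{remark}\label{rm:gap}
If $\Imm\sigma$ is invariant under $a_0$, for instance if $\sigma$ is onto, the
range conditions of \cite{GM2} imply \eqref{eq:S}. Theorem \ref{th:suff} then
gives the feedback of \cite[Theorem 5.7]{GM2} under weaker assumptions. In
general they do not imply it. For \eqref{eq:double} we have $b_0=0$ and
$b_1=\sigma$, so \cite[(3.6)]{GM2} holds. However, for $0<\tau\le1$, the vectors
$\beta(\tau)=(\tau^2/2,\tau)$ and $e^{\tau a_0}\sigma=(\tau,1)$ are not parallel.
The data of Theorem \ref{th:nec} meet all the other assumptions of
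\cite[Theorem 5.7]{GM2}, whose conclusion would make $V$ $B$-differentiable.

The discrepancy can be traced to \cite[(4.7)]{GM2}. In the notation used there,
the Gaussian variable enters the integrand as $e^{sa_0}z_0$. So the weight should
contain $e^{-sa_0}(e^{tA}Bk)_0$ in place of $(e^{tA}Bk)_0$, and this vector need
not lie in $\Imm\sigma$. Theorems \ref{th:ver} and \ref{th:main}(i) do hold under
the assumptions of \cite[Theorem 5.7]{GM2}.
\end{remark}

\subsection{Running costs depending on the state}

Now even a nondegenerate noise does not remove the exceptional data. In
particular, no result that identifies $V$ with a $B$-differentiable function, as
in \cite{GM4}, can apply to the next example.

\begin{proposition}\label{pr:cos}
There is a scalar problem with $\sigma>0$, a smooth delay density and a smooth
$\ell_0$, satisfying Hypotheses \ref{hp:state}--\ref{hp:lip}, for which $V$ is
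not everywhere $B$-differentiable. For $t=0$, $u_0=0$ and all $|y_0|\le1/4$, its
optimal control is not unique.
\end{proposition}

\begin{proof}
Take $T=d=4$, $a_0=0$, $\sigma=1/10$ and $b(d\xi)=\beta'(-\xi)d\xi$. Here $\beta$
is smooth, $|\beta|\le1$, $\beta=0$ on $(-\infty,0]$, $\beta=1$ on $[1/4,1]$, and
$\beta(\tau+3)=-\beta(\tau)$ for $|\tau|\le1$. Let $\varrho$ be a smooth
probability density supported in $[1/2,1]$. Set $\phi=0$, $U=[-4\pi,4\pi]$ and
\[
\ell_0(r,y)=(\varrho(r)+\varrho(r-3))\,e^{\sigma^2r/2}\cos y,\qquad
\ell_1(u)=\tfrac{11}{10}|u|+\tfrac1{100}u^2 .
\]
The control used after time $1$ changes $F(X_T)$ by at most
$e^{2\sigma^2}\int_1^4|u_s|ds$, and $e^{2\sigma^2}<11/10$. So we may restrict to
controls that vanish after time $1$. For the same reason $|\nb V|<11/10$ for
$s>1$, and there $\gamma(\nb V)=0$.

Start at time $s\le1$ from $x+B_sv$, where $x$ equals a constant $y$ on $[s,4]$.
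Put $I(r)=\beta(r-s)v+\int_s^1\beta(r-\theta)u_\theta\,d\theta$. Then
$I(r+3)=-I(r)$ for $r\in[0,1]$, and $I(r)=0$ for $r\le s$. Conditioning on
$\G_r$, we find that, up to a constant independent of $(v,u)$,
\[
J=\E\int_s^1\Big[2\varrho(r)e^{\sigma^2r/2}\cos\big(y+\sigma(W_r-W_s)\big)
\cos I(r)+\ell_1(u_r)\Big]dr .
\]
This is even in $(v,u)$, so $v\mapsto V(s,x+B_sv)$ is even. The uncontrolled
state $X_s$ is always constant on $[s,4]$. If $V$ were $B$-differentiable,
$\nabla^BV$ would vanish along it for $s\le1$, and $u=0$ would be optimal by
Theorem \ref{th:ver}.

However, from $t=0$ the control $u=0$ costs $2\cos y_0$, while
$u=4\pi1_{[0,1/4]}$ costs $-2\cos y_0+11\pi/10+\pi^2/25$. The latter is smaller
for $|y_0|\le1/4$. This proves the first claim. By Proposition \ref{pr:weak}
there is an optimal control $u$ vanishing after time $1$. It is not zero, and
$-u$ is optimal too.
\end{proof}

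Thus in Theorem \ref{th:main}(ii) it is not enough to perturb $y_0$. Our last
result shows that existence in the strong formulation can fail as well.

\begin{theorem}\label{th:tsi}
There is a problem with $n=3$, $m=k=1$, $U=[-1,1]$, $\ell_1(u)=u^2/2$ and
$\phi=0$, satisfying Hypotheses \ref{hp:state}--\ref{hp:lip}, which has no strong
optimal control at $t=0$, $y_0=0$, $u_0=0$.
\end{theorem}

\begin{proof}
The controller will choose a sign in each of a sequence of intervals accumulating
at $0$. The reward is largest when each sign is the preceding one multiplied by a
new random sign.

\textbf{Step 1: the dynamics.}
Let $T=d=1$, $t_1=1/2$, and for $j\ge1$
\[
l_j=10^{-j}t_j,\quad t_{j+1}=10^{-j}l_j,\quad r_j=t_j+l_j,\quad
R_j=[r_j,r_j+t_{j+2}],\quad D_j=(2t_{j+1},2t_j].
\]
The intervals $D_j$ partition $(0,1]$. Put
\[
\beta_1=\sum_i2^{-i}1_{(l_i/2,\,l_i]},\qquad
g_j(s)=\int_{R_j}\beta_1(r-s)\,dr\quad(s\ge0),\qquad
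\beta_2=\sum_ic_i1_{(r_i-3t_{i+1}/2,\;r_i-t_{i+1}/2]},
\]
where the $c_i>0$ decrease so fast that
$\sum_{i>j}c_i\le\frac14c_j\int g_{j+1}$. Take $a_0=0$, $\sigma=(0,0,1)^*$, and
the finite atomic measure $b$ for which $\beta=(\beta_1,\beta_2,0)^*$. Then
$y_3=W$ and $y_i(r)=\int_0^r\beta_i(r-s)u_s\,ds$ for $i=1,2$.

We have $0\le g_j\le1$, with support in $[t_j,t_j+2l_j]$. For $r\in R_j$ the
terms with $i<j$ contribute to neither $y_1$ nor $y_2$, and:
\begin{itemize}
\item $y_1(r)$ depends only on $u|_{D_j}$;
\item in $y_2(r)$, the term $i=j$ is $c_j$ times the integral of $u$ over a
subinterval of $D_{j+1}$ containing the support of $g_{j+1}$;
\item the other terms of $y_2(r)$ depend only on $u|_{D_j}$, and their sum has
modulus at most $\frac14c_j\int g_{j+1}$.
\end{itemize}

\textbf{Step 2: the cost.}
For a deterministic $u:[0,1]\to U$ let
\[
M_j(u)=\frac12\int_{D_j}u^2ds-\int_{R_j}|y_1(r)|\,dr
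\ \ge\ \frac12\int_{D_j}(|u|-g_j)^2ds+m_j,\qquad m_j=-\frac12\int g_j^2\,ds .
\]
The value $m_j$ requires $|u|=g_j$ on $D_j$ and, for a.e.\ $r\in R_j$, a constant
sign of $u$ on $\{s\ge0:\beta_1(r-s)>0\}$. These sets all contain
$[t_j+t_{j+2},t_j+l_j/2)$. Hence the minimizers on $D_j$ are exactly $\pm g_j$.

Choose $A_j>0$ smaller than $2^{-j}\sqrt{t_j}$, than $\frac14c_j\int g_{j+1}$,
and than the minimum on $R_j$ of the function $y_1$ produced by $g_j$. We claim
that there is $\eta_j>0$ such that, whenever $M_j(u)<m_j+\eta_j$, a sign $\rho_j$
determined by $u|_{D_j}$ satisfies
\begin{equation}\label{eq:sign}
\rho_jy_1\ge A_j\ \text{ on }R_j,\qquad
\rho_jy_2\ge A_{j-1}\ \text{ on }R_{j-1}\quad(\text{if }j\ge2).
\end{equation}
Indeed, a minimizing sequence for $M_j$ has a subsequence converging weakly on
$D_j$ to $g_j$ or $-g_j$. Along it, $y_1$ converges uniformly on $R_j$, and so
does the term $i=j-1$ of $y_2$ on $R_{j-1}$. So \eqref{eq:sign} eventually holds.

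Let $\chi$ be smooth and odd, with $|\chi|\le1$ and $\chi=1$ on $[1,\infty)$. Let
$f\in C_b^\infty(\R)$ with $f(z)=z$ on $[0,1]$. Choose
$0<\eps_j\le\min\{A_j^2|R_j|,\,2^{-j}\eta_j,\,2^{-j}\eta_{j+1}\}$, and set
\[
\ell_0(r,y)=-\sum_j1_{R_j}(r)\Big[f(|y_1|)
+\frac{\eps_j}{|R_j|}\prod_{i=1}^3\chi(y_i/A_j)\Big].
\]
This function is bounded and uniformly semiconcave in $y$. Since $|y_1|\le1$
along all trajectories,
\[
J(u)=\E\sum_j\big[M_j(u)-\eps_jC_j(u)\big],\qquad
C_j(u)=\frac1{|R_j|}\int_{R_j}\prod_{i=1}^3\chi(y_i(r)/A_j)\,dr\in[-1,1].
\]

\textbf{Step 3: the signs of an optimal control.}
Let $\xi_j=\sgn(W_{t_j}-W_{2t_{j+1}})$, and let $N_j$ be the event that
$\xi_jW_r<A_j$ for some $r\in R_j$. On $N_j$,
\[
|W_{t_j}-W_{2t_{j+1}}|\le A_j+|W_{2t_{j+1}}|+\sup_{r\in R_j}|W_r-W_{t_j}|,
\]
and the two sides are independent. So
$\P(N_j)\le c(A_j+\sqrt{t_{j+1}}+\sqrt{l_j})/\sqrt{t_j}$, which is summable.

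Suppose that $u$ is strong and optimal. Let $\Omega_j=\{M_j(u)<m_j+\eta_j\}$.
Define $\rho_j$ by \eqref{eq:sign} on $\Omega_j$ and $\rho_j=1$ elsewhere; it is
$\F_{2t_j}$-measurable. For $j\ge3$ put $\rho'=\rho_{j+1}\xi_j$ and
\[
u'=u\ \text{ on }[0,2t_{j+1}],\qquad u'=\rho'g_j\ \text{ on }D_j,\qquad
u'=\rho'\rho_j\,u\ \text{ on }(2t_j,1].
\]
This is a control, since $g_j$ vanishes before $t_j$. By Step 1 and the oddness
of $\chi$, passing from $u$ to $u'$ can change only $M_j$, $C_j$ and $C_{j-1}$.
On $\Omega_j$ it does not change $C_{j-1}$, because the first two factors are
both multiplied by $\rho'\rho_j$. Since $2\eps_{j-1}\le\eta_j/2$,
\[
0\ge J(u)-J(u')\ge\tfrac12\eta_j\,\P(\Omega_j^c)+\eps_j\,\E[C_j(u')-C_j(u)].
\]
It follows that $\P(\Omega_j^c)\le2^{2-j}$ and $\E C_j(u)\ge\E C_j(u')$. Outside
the event $N_j'=\Omega_j^c\cup\Omega_{j+1}^c\cup N_j$ we have $C_j(u')=1$ and
$C_j(u)=\rho_j\rho_{j+1}\xi_j$. Therefore
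\[
\P(\rho_j\ne\rho_{j+1}\xi_j)\le2\,\P(N_j'),
\]
and these probabilities are summable.

\textbf{Step 4: conclusion.}
Fix $j$ so large that the sum of these probabilities from $j$ on is at most
$1/4$. With $\Xi_i=\xi_j\xi_{j+1}\cdots\xi_i\,\rho_{i+1}$ we get
$\E[\rho_j\Xi_i]\ge1/2$ for all $i\ge j$. Let
$\mathcal H_i=\sigma(W_r-W_{t_i}:r\ge t_i)$. The variables
$\xi_j,\dots,\xi_{i-1}$ are $\mathcal H_i$-measurable, while $\xi_i\rho_{i+1}$ is
centered and independent of $\mathcal H_i$. Hence $\E[\Xi_i|\mathcal H_i]=0$, and
\[
\tfrac12\le\E\big|\rho_j-\E[\rho_j|\mathcal H_i]\big|\qquad\text{for all }i\ge j .
\]
But $\rho_j$ is a function of $W$, and the $\mathcal H_i$ increase to
$\sigma(W)$. So the right hand side tends to $0$, a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{th:tsi} uses a state dependent running cost. In the terminal case,
when \eqref{eq:S} fails, we do not know whether a strong optimal control must
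exist on the null set left out by Theorem \ref{th:main}(i).
\end{remark}

\end{document}
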